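\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\p{\mathbf p}
\def\gen{\mathfrak g}
\def\bu{\mathbf u}
\def\bx{\mathbf x}
\def\bi{\mathbf i}
\def\bj{\mathbf j}
\def\bl{\mathbf l}
\def\Gm{\mathbb G_m}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Vojta's abc conjecture for Campana points on toric varieties]{An elementary proof of Vojta's abc conjecture for Campana points of high multiplicity on toric varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}: Primary 11J97; Secondary 14H05 and 14M25}

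\begin{abstract}
We give a short proof of the theorem of Gasbarri, Guo and Wang on Vojta's abc conjecture for Campana points of high multiplicity on toric varieties over function fields. One auxiliary polynomial, found by linear algebra, replaces the GCD theorem behind the original proof. The effective version for polynomials and the applications to Campana's conjecture are recovered in full.
\end{abstract}

\maketitle

\section{Introduction}

The Lang--Vojta conjecture predicts that integral points on a variety of log general type are scarce. Over a function field, their height should be bounded outside a proper closed subset. Campana's conjecture makes the same prediction for points which are allowed to meet the boundary, provided that they do so with large enough multiplicity. Both are consequences of Vojta's abc conjecture, which bounds from below the number of distinct places where a point meets a divisor.

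For ramified covers of $\Gm^2$ over function fields, the Lang--Vojta conjecture was studied by Corvaja and Zannier \cite{CZ2008,CZ2013} in the split case, and by Turchet \cite{Tur} and Capuano and Turchet \cite{CT} in the non-split case. Guo, Nguyen, Sun and Wang \cite{GNSW} proved the abc conjecture for integral points on $\Gm^n$, and Gasbarri, Guo and Wang \cite{GGW} deduced it for Campana points of high multiplicity on toric varieties. Analogues for entire curves and for abelian varieties are due to Ru and Wang \cite{RW} and to Gao \cite{Gao}. In this article we give a direct and elementary proof of the results of \cite{GGW}.

Throughout, $K={\bf k}(C)$, where $C$ is a smooth projective curve of genus $\gen$ over an algebraically closed field ${\bf k}$ of characteristic zero. The letter $S$ denotes a finite set of points of $C$, and $\mathcal O_S^*$ is the group of $S$-units. Heights, Weil functions $\lambda_{D,\p}$ and counting functions are recalled in Section \ref{prelim}.

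\begin{definition}
A {\it Campana orbifold} $(X,\Delta)$ consists of a smooth projective variety $X$ over $K$ and a divisor $\Delta=\sum_\alpha(1-1/m_\alpha)D_\alpha$ with normal crossings support, where the $D_\alpha$ are distinct prime divisors and $m_\alpha\in\mathbb Z_{\ge2}\cup\{\infty\}$. It has {\it multiplicity at least $\ell$} if all $m_\alpha\ge\ell$. It is {\it of general type} if ${\mathbf K}_X+\Delta$ is big.
\end{definition}

\begin{definition}
A set $\mathcal R\subset X(K)\setminus\Supp(\Delta)$ is a set of {\it $(\Delta,S)$-integral points} if the Weil functions of the $D_\alpha$ can be chosen so that the following holds for $P\in\mathcal R$ and $\p\notin S$. If $m_\alpha=\infty$, then $\lambda_{D_\alpha,\p}(P)=0$. If $m_\alpha<\infty$ and $\lambda_{D_\alpha,\p}(P)>0$, then $\lambda_{D_\alpha,\p}(P)\ge m_\alpha$.
\end{definition}

From now on, $X$ is a smooth projective toric variety of dimension $n$ over $K$, with boundary $D_0=X\setminus\Gm^n$. A divisor is {\it in general position with $D_0$} if its support contains no point where $n$ components of $D_0$ meet. Constants written $O(1)$ may depend on all the data except the point $P$. The main result is \cite[Theorem 1.9]{GGW}.

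\begin{theorem}\label{toric}
Let $D$ be a reduced effective divisor on $X$ in general position with $D_0$, let $A$ be a big divisor on $X$, and let $\epsilon>0$. There are a positive integer $\ell$ and a proper Zariski closed subset $Z\subset X$, depending only on $X$, $D$, $A$ and $\epsilon$, with the following property. Let $(X,\Delta)$ be a Campana orbifold with support $D_0$ and multiplicity at least $\ell$, and let $\mathcal R$ be a set of $(\Delta,S)$-integral points. Then each $P\in\mathcal R\setminus Z$ satisfies either $h_A(P)\le O(1)$ or both of
\begin{enumerate}
\item[\rm(a)] $N_{D,S}(P)-N^{(1)}_{D,S}(P)<\epsilon h_A(P)$,
\item[\rm(b)] $N^{(1)}_{D,S}(P)\ge h_D(P)-\epsilon h_A(P)-O(1)$.
\end{enumerate}
\end{theorem}

We also recover the two cases of Campana's conjecture in \cite[Theorems 1.10 and 1.12]{GGW}.

\begin{theorem}\label{orbifold}
Let $A$ be a reduced effective divisor on $X$ in general position with $D_0$. There are a positive integer $\ell$ and a proper closed subset $Z\subset X$ with the following property. If $(X,\Delta)$ is of general type, with support $D_0+A$ and multiplicity at least $\ell$ along $D_0$, then $h_A\le O(1)$ on $\mathcal R\setminus Z$ for every set $\mathcal R$ of $(\Delta,S)$-integral points.
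\end{theorem}

\begin{theorem}\label{cover}
Let $\pi:Y\to X$ be a finite covering, with $Y$ smooth and projective over $K$. Put $H=\pi^*D_0$, and let $R$ be the ramification divisor with its components in $\Supp(H)$ removed. Assume that $\pi(R)$ is in general position with $D_0$, as is the case if $\pi(R)+D_0$ has simple normal crossings. There are a positive integer $\ell$ and a proper closed subset $Z\subset Y$ with the following property. If $(Y,\Delta)$ is of general type, with support $\Supp(H)$ and multiplicity at least $\ell$, then $h_R\le O(1)$ on $\mathcal R\setminus Z$ for every set $\mathcal R$ of $(\Delta,S)$-integral points.
\end{theorem}

All three theorems come from one inequality on the torus. For a polynomial $G\in K[\bx]=K[x_1,\dots,x_n]$, let $I_G$ be the set of exponents of its nonzero terms. For $\bu\in(K^*)^n$ with $G(\bu)\ne0$, put
\[
\lambda_\p(G,\bu):=\max_{\bi\in I_G}v_\p\big(G(\bu)/\bu^{\bi}\big),
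\qquad
E(G,\bu):=\sum_{\p\in C}\big(\lambda_\p(G,\bu)-1\big)^+,
\]
where $z^+=\max\{0,z\}$. We write $h(\bu):=h(u_1)+\dots+h(u_n)$.

\begin{theorem}\label{torus}
Let $G\in K[\bx]$ be a nonzero polynomial without repeated factors, and let $\epsilon>0$. There are a constant $c$ and a nonzero $\Phi\in K[\bx]$ such that, for every $S$ and every $\bu\in(\mathcal O_S^*)^n$ with $\Phi(\bu)\ne0$, we have $G(\bu)\ne0$ and
\begin{equation}\label{main}
E(G,\bu)\le\epsilon h(\bu)+c\big(1+\gen+|S|+\tilde h(G)\big).
\end{equation}
Both $c$ and $\deg\Phi$ are effectively bounded in terms of $n$, $\deg G$ and $\epsilon$. The polynomial $\Phi$ is constructed explicitly from $G$ and $\epsilon$, and its coefficients lie in the ring generated by those of $G$.
\end{theorem}

This is a variant of \cite[Theorem 4]{GNSW}, which is quoted in \cite{GGW} and holds the real difficulty. Its proof in \cite{GNSW} regards a multiple zero of $G(\bu)$ as a common zero of $G(\bu)$ and its derivative, as in \cite{CZ2008}. It then applies the GCD theorem of Guo, Sun and Wang \cite{GSW}, a function field adaptation of Levin's argument with the Subspace Theorem \cite{Levin}. The theorem of Brownawell and Masser \cite{BM} is needed as well.

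We keep the first idea and use neither of these theorems. Instead, we construct a polynomial $Q$ of degree at most $m$ such that $Q(\bu)$ vanishes to order proportional to $m^2$ at all but a few of the multiple zeros of $G(\bu)$. Since $Q(\bu)$ has at most about $m\,h(\bu)$ zeros, multiple zeros are rare. The conditions on $Q$ are differential equations for its coefficients, but when they are imposed one after another, each of them is $K$-linear. So $Q$ is found by counting dimensions over $K$, and nonconstant coefficients require no extra work. Moreover, the single quantity $E(G,\bu)$ controls both parts of Theorem \ref{toric}, so no estimates on separate toric charts are needed.

Auxiliary polynomials of this kind are familiar from Stepanov's method \cite{Ste}. The closest precedent known to us is the work of Yamanoi \cite{Yam} and of Noguchi, Winkelmann and Yamanoi \cite[Section 5]{NWY}. They use auxiliary divisors on jet spaces to show that a nondegenerate entire curve in a semi-abelian variety rarely meets a subset of codimension two. Our construction can be read as an elementary and effective counterpart of theirs with moving coefficients. The dimension count for the ideal of two coprime polynomials also appears in \cite{Levin}. Lemma \ref{borel} uses Borel's elimination argument \cite{Borel} to obtain an estimate of the type in \cite{BM,Vol}. The induction that produces $\Phi$ is a shortened form of the specialization argument of \cite{GNSW}. Letting $S$ vary with the point is the idea of \cite{GGW}, and the two applications are deduced along the lines of \cite{CZ2013,GGW}.

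Section \ref{prelim} collects standard facts. Section \ref{sec:torus} proves Theorem \ref{torus} and derives the effective statement \cite[Theorem 1.13]{GGW}. Theorem \ref{toric} is proved in Section \ref{sec:toric}, and Theorems \ref{orbifold} and \ref{cover} in Section \ref{sec:app}.

\section{Preliminaries}\label{prelim}

\subsection{Notation, heights and derivatives}
Let $v_\p$ be the order of vanishing at $\p\in C$, and put $v_\p^0=(v_\p)^+$ and $v_\p^\infty=(-v_\p)^+$. The height of $f\in K^*$ is $h(f)=\sum_\p v_\p^0(f)=\sum_\p v_\p^\infty(f)$, and $h(0)=0$. The height of a sum, product or quotient is at most the sum of the heights. For $F=\sum a_\bi\bx^\bi$ we put $\tilde h(F)=\sum_\p\max_\bi v_\p^\infty(a_\bi)$. Counting poles gives
\begin{equation}\label{value}
h(F(\bu))\le\deg F\cdot h(\bu)+\tilde h(F).
\end{equation}

By Riemann--Roch we can fix $t\in K\setminus{\bf k}$ with $h(t)\le\gen+1$. Write $f'=df/dt$, so that $f'=0$ exactly when $f\in{\bf k}$. The form $dt$ has at most $2\gen+2$ poles, and hence at most $4\gen$ zeros, counted with multiplicity. For $f\in K^*$, the poles of $df/f$ are simple and lie at the zeros and poles of $f$. Therefore
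\begin{equation}\label{logder}
v_\p(f'/f)\ge-1-v_\p^0(dt)
\qquad\text{and}\qquad
h(f'/f)\le\#\{\p:v_\p(f)\ne0\}+4\gen.
\end{equation}

\subsection{Weil functions and Campana points}
Let $D$ be a divisor on a smooth projective variety over $K$. Intersection multiplicities on a proper model over $C$ define an integer-valued Weil function $\lambda_{D,\p}(P)$ for rational points $P\notin\Supp(D)$. We put
\begin{gather*}
h_D=\sum_\p\lambda_{D,\p},\qquad
N_{D,S}=\sum_{\p\notin S}\lambda_{D,\p},\qquad
N^{(1)}_{D,S}=\sum_{\p\notin S}\min\{1,\lambda_{D,\p}\},\\
E_D=\sum_\p(\lambda_{D,\p}-1)^+.
\end{gather*}
A relation holds {\it up to an $M_K$-constant} if it holds exactly for all $\p$ outside a finite set independent of $P$, and with an error bounded independently of $P$ at the remaining $\p$. In this sense Weil functions are unique and have the following properties (see \cite[Chapter 10]{Lang}).
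\begin{enumerate}
\item[(W1)] They are additive in $D$, compatible with pull-back, and nonnegative for effective $D$. Also $\lambda_{\dv(f),\p}(P)=v_\p(f(P))$.
\item[(W2)] If the effective divisors $D_1,\dots,D_s$ have no common point, then $\min_i\lambda_{D_i,\p}=0$.
\end{enumerate}
If $A$ is big and $B$ is any divisor, then $\kappa A-B$ is linearly equivalent to an effective divisor for some integer $\kappa\ge1$, by Kodaira's lemma \cite[Section 2.2]{Laz}. Hence
\begin{equation}\label{big}
h_B\le\kappa h_A+O(1)\quad\text{outside a proper closed subset.}
\end{equation}

Let $B$ be effective. We call a set $\mathcal R$ of rational points outside $\Supp(B)$ {\it $\ell$-full along $B$} if there is a finite subset of $C$ outside which, for all $P\in\mathcal R$,
\[
\lambda_{B,\p}(P)=0\quad\text{or}\quad\lambda_{B,\p}(P)\ge\ell.
\]
This does not depend on the choice of Weil function. By (W1), a set of $(\Delta,S)$-integral points is $\ell$-full along any effective divisor whose components are among the $D_\alpha$ with $m_\alpha\ge\ell$. We use no other property of Campana points.

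\section{Proof of Theorem \ref{torus}}\label{sec:torus}

Fix $n\ge0$, $d\ge1$ and $0<\epsilon\le1$, and set
\[
M=\binom{n+d}{n},\qquad b=\lceil M/\epsilon\rceil,\qquad m=n^2d^2b,\qquad q=bm.
\]
In this section, {\it bounded} means bounded by an effectively computable function of $n$, $d$ and $\epsilon$. The constants in $\ll$ and $O(\cdot)$ are bounded in this sense.

Let $\bu\in(\mathcal O_S^*)^n$, and let $\rho\ge1+\gen+|S|$ be a real number. Call $f\in K$ {\it small} if $h(f)\ll\rho$. Call a polynomial {\it small} if it has bounded degree and small coefficients. A bounded number of field operations preserves smallness. So Cramer's rule shows that a solvable linear system of bounded size with small entries has a small solution. If the system is homogeneous, its solution space has a small basis.

Extend $f\mapsto f'$ to a derivation $\nabla$ of $K[\bx]$ by setting $\nabla x_i=(u_i'/u_i)x_i$. This is the operator $D_\bu$ of \cite{GSW}. It satisfies
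\[
\nabla(a\bx^\bi)=\frac{(a\bu^\bi)'}{a\bu^\bi}\,a\bx^\bi\quad(a\in K^*),
\qquad
(\nabla F)(\bu)=F(\bu)'.
\]
In particular, $\nabla$ does not raise degrees. The function $a\bu^\bi$ has at most $2h(a)+|S|$ distinct zeros and poles. So by \eqref{logder}, {\it $\nabla$ takes small polynomials to small polynomials}.

\begin{lemma}\label{borel}
Let $F$ be a small polynomial with $s\ge1$ terms. Then either $\bu^{\bl-\bj}$ is small for two distinct $\bj,\bl\in I_F$, or both of the following hold:
\begin{enumerate}
\item[\rm(a)] some monomial is a $K$-linear combination of $F,\nabla F,\dots,\nabla^{s-1}F$;
\item[\rm(b)] $F(\bu)\ne0$ and $\sum_\p(\lambda_\p(F,\bu)-s)^+\ll\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\sum a_\bl\bx^\bl$ and fix $\bi\in I_F$. We remove the other terms one at a time. For $\bj\in I_F\setminus\{\bi\}$, put $w=a_\bj\bu^\bj$ and $F_1=\nabla F-(w'/w)F$. Then $F_1$ is small, and its coefficient of $\bx^\bl$ is $a_\bl$ times the logarithmic derivative of $a_\bl\bu^\bl/w$. This coefficient vanishes for $\bl=\bj$. If it vanishes for another $\bl\in I_F$, then $\bu^{\bl-\bj}\in{\bf k}^*a_\bj/a_\bl$ is small, and we are done. Otherwise $I_{F_1}=I_F\setminus\{\bj\}$, and we repeat the step with $F_1$.

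We may thus assume that, for each $\bi\in I_F$, we arrive after $s-1$ steps at $\gamma_\bi\bx^\bi$, with $\gamma_\bi$ small and nonzero. This proves (a). Since $F_1(\bu)=w\cdot(F(\bu)/w)'$, the vanishing of $F(\bu)$ would force $\gamma_\bi\bu^\bi=0$. Hence $F(\bu)\ne0$. By the same formula and \eqref{logder}, each step lowers the order at $\p$ of the value at $\bu$ by at most $1+v_\p^0(dt)$. Thus
\[
v_\p\big(F(\bu)/\bu^\bi\big)\le v_\p(\gamma_\bi)+(s-1)\big(1+v_\p^0(dt)\big).
\]
The sum in (b) is therefore at most $\sum_\bi h(\gamma_\bi)+4\gen(s-1)\ll\rho$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{key}
Let $G\in K[\bx]$ be nonzero, without repeated factors, of degree at most $d$, and with coefficients of height at most $\rho$. Then at least one of the following holds:
\begin{enumerate}
\item[\rm(i)] $h(\bu^\bi)\ll\rho$ for some nonzero $\bi\in\mathbb Z^n\cap[-m,m]^n$;
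\item[\rm(ii)] $G(\bu)\ne0$ and $E(G,\bu)\le\epsilon h(\bu)+O(\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Dividing $G$ by a monomial does not change $E(G,\bu)$, so we may assume that no $x_i$ divides $G$. If $G$ is constant, then $E(G,\bu)\le\rho$. So let $e=\deg G\ge1$; then $n\ge1$ and $m\ge2e$. We shall apply Lemma \ref{borel} twice, to $G$ and to a small polynomial $Q$ of degree at most $m$. Its first alternative gives (i), so we assume that the second holds both times.

\smallskip
{\it Step 1: $G$ and $\nabla G$ are coprime.}
Suppose that an irreducible $L$ divides both, and write $G=LG_1$. Then $L$ divides $G_1\nabla L$ but not $G_1$, so it divides $\nabla L$. Hence $L$ divides every $\nabla^jG$. By Lemma \ref{borel}(a) it divides a monomial. This is impossible, since no $x_i$ divides $G$.

\smallskip
{\it Step 2: there are small polynomials $Q\ne0$, $A_j$, $B_j$ with $\deg Q\le m$ and}
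\begin{equation}\label{aux}
\nabla^jQ=A_jG+B_j\nabla G\qquad(0\le j<q).
\end{equation}
Let $V_k$ be the $K$-vector space of polynomials of degree at most $k$, and put
\[
U=V_{m-e}\cdot G+V_{m-e}\cdot\nabla G\subset V_m.
\]
By Step 1, a relation $AG+B\nabla G=0$ with $A,B\in V_{m-e}$ forces $B\in V_{m-2e}\cdot G$, and $B$ determines $A$. So
\[
\dim V_m/U\le\binom{m+n}{n}-2\binom{m-e+n}{n}+\binom{m-2e+n}{n}.
\]
This second difference is $0$ if $n=1$, and is at most $e^2\binom{m+n-2}{n-2}$ if $n\ge2$. In both cases
\begin{equation}\label{codim}
\dim V_m/U<\frac{n^2d^2}{m^2}\binom{m+n}{n}=\frac1q\dim V_m.
\end{equation}

Let $W_j=\{F\in V_m:\nabla^iF\in U\text{ for }0\le i<j\}$, so that $W_0=V_m$. For $F\in W_j$, $f\in K$ and $i\le j$, Leibniz's rule gives
\[
\nabla^i(fF)\equiv f\,\nabla^iF\pmod U.
\]
Hence $W_j$ is a $K$-vector space, and $\nabla^j$ induces a {\it $K$-linear} map $W_j\to V_m/U$ with kernel $W_{j+1}$. By \eqref{codim}, $W_q\ne0$.

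Suppose that $W_j$ has a small basis $(F_k)$, as $W_0$ does. Then $W_{j+1}$ consists of the sums $\sum f_kF_k$ for which
\[
\sum f_k\nabla^jF_k=AG+B\nabla G\quad\text{for some }A,B\in V_{m-e}.
\]
This is a homogeneous linear system with small entries, in the $f_k$ and the coefficients of $A$ and $B$. So $W_{j+1}$ has a small basis too. Since $q$ is bounded, $W_q$ contains a small $Q\ne0$. Solving the linear systems \eqref{aux} now gives small $A_j,B_j\in V_{m-e}$.

\smallskip
{\it Step 3: counting the multiple zeros.}
Let $S'$ consist of $S$, the zeros and poles of $dt$, and the poles of the coefficients of the $A_j$ and $B_j$. Then $|S'|\ll\rho$. Let $T=\{\p:\lambda_\p(G,\bu)\ge2\}$ and take $\p\in T\setminus S'$. Then $t-t(\p)$ is a local parameter at $\p$, and $v_\p(G(\bu))=\lambda_\p(G,\bu)\ge2$. So $G(\bu)$ and $G(\bu)'$ both vanish at $\p$. Evaluating \eqref{aux} at $\bu$, we see that $Q(\bu)$ and its first $q-1$ derivatives vanish at $\p$. In characteristic zero this means that $v_\p(Q(\bu))\ge q$.

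By Lemma \ref{borel}(b), $Q(\bu)\ne0$. Hence, by \eqref{value},
\[
q\,|T\setminus S'|\le h(Q(\bu))\le m\,h(\bu)+O(\rho),
\]
and so $|T|\le h(\bu)/b+O(\rho)$. Finally, $G$ has at most $M$ terms, so Lemma \ref{borel}(b) for $G$ gives $G(\bu)\ne0$ and
\[
E(G,\bu)\le M|T|+\sum_\p\big(\lambda_\p(G,\bu)-M\big)^+\le\epsilon h(\bu)+O(\rho).\qedhere
\]
\end{proof}

To deal with case (i), we make $\bu^\bi$ one of the coordinates and absorb it into the coefficients.

\begin{proof}[Proof of Theorem \ref{torus}]
We may assume that $\epsilon\le1$, and we take $d=\max\{1,\deg G\}$. For $0\le r\le n$, put
\[
\rho_r=\rho_r(G,\bu)=1+\gen+|S|+\tilde h(G)+\sum_{i>r}h(u_i).
\]
We prove by induction on $r$, for all $G$ and $\epsilon$, the theorem with \eqref{main} replaced by
\begin{equation}\label{ind}
E(G,\bu)\le\epsilon h(\bu)+O(\rho_r).
\end{equation}
The case $r=n$ is the assertion.

For each $i\le r$ such that $x_i$ occurs in $G$, let $R_i$ be the resultant of $G$ and $\partial G/\partial x_i$ with respect to $x_i$. It does not involve $x_i$ and lies in the ideal $(G,\partial G/\partial x_i)$. It is nonzero because $G$ has no repeated factors. Let $\Phi_0$ be the product of the $R_i$ and of the nonzero coefficients of $G$, viewed as a polynomial in $x_1,\dots,x_r$ over $K[x_{r+1},\dots,x_n]$. Assume that $\Phi_0(\bu)\ne0$, and put
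\[
G^*=G(x_1,\dots,x_r,u_{r+1},\dots,u_n),\qquad\bu^*=(u_1,\dots,u_r).
\]
Then $I_{G^*}$ is the projection of $I_G$ to $\mathbb Z^r$; in particular $G^*\ne0$. Also $G^*$ has no repeated factors. Indeed, a repeated factor involving $x_i$ would divide $R_i(x_1,\dots,x_r,u_{r+1},\dots,u_n)$, which is nonzero and does not involve $x_i$. By \eqref{value}, the coefficients of $G^*$ have height at most $d\rho_r$. So Proposition \ref{key} applies to $G^*$ and $\bu^*$, in $r$ variables and with $\rho=d\rho_r$.

Suppose that case (ii) holds, as it must if $r=0$. Then $G(\bu)=G^*(\bu^*)\ne0$, and the description of $I_{G^*}$ gives
\[
\lambda_\p(G,\bu)\le\lambda_\p(G^*,\bu^*)+d\sum_{i>r}v_\p^\infty(u_i).
\]
Hence $E(G,\bu)\le E(G^*,\bu^*)+d\rho_r$, and \eqref{ind} follows.

In case (i), we have $h(u_1^{i_1}\cdots u_r^{i_r})\ll\rho_r$ for some nonzero $\bi\in\mathbb Z^r\cap[-m,m]^r$. We may take $\bi$ primitive, since $h(f^k)=|k|h(f)$. Complete each primitive vector of this box, once and for all, to a basis of $\mathbb Z^r$ in which it comes last. This gives a finite list, independent of $\bu$ and $S$, of monomial automorphisms $\phi$ of $\Gm^n$ that fix the last $n-r$ coordinates. They satisfy $h(\phi(\bu))\le\kappa h(\bu)$ for a bounded $\kappa\ge1$, and for one of them the $r$-th coordinate of $\phi(\bu)$ has height $\ll\rho_r$.

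For each $\phi$ in the list, multiply $G\circ\phi^{-1}$ by a Laurent monomial to obtain a polynomial $G_\phi$ divisible by no $x_i$. It has bounded degree, no repeated factors, and the same coefficients as $G$. Let $\Phi_\phi$ be the polynomial given by the induction hypothesis for $G_\phi$ and $\epsilon/\kappa$. Assume that $\Phi_\phi(\phi(\bu))\ne0$ for all $\phi$. For the $\phi$ singled out above we have $\rho_{r-1}(G_\phi,\phi(\bu))\ll\rho_r$. Therefore $G(\bu)\ne0$ and
\[
E(G,\bu)=E(G_\phi,\phi(\bu))\le\frac\epsilon\kappa\,h(\phi(\bu))+O(\rho_r)\le\epsilon h(\bu)+O(\rho_r).
\]

We may thus take for $\Phi$ the product $\Phi_0\prod_\phi(\Phi_\phi\circ\phi)$, cleared of its monomial denominator. By induction, it has bounded degree and its coefficients lie in the ring generated by those of $G$.
\end{proof}

We now deduce \cite[Theorem 1.13]{GGW}, which is not needed in the later sections. For $f\in K^*$, let $N^{(1)}_{0,S}(f)$ and $N^{(1)}_{\infty,S}(f)$ count the distinct zeros and poles outside $S$. Let $N_0(f)$ and $N_0^{(1)}(f)$ count all the zeros, with and without multiplicity. Put $h(1,u_1,\dots,u_n)=\sum_\p\max_iv_\p^\infty(u_i)$.

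\begin{corollary}
Let $G\in K[\bx]$ have degree $d\ge1$, no repeated factors and a nonzero constant term, and let $\epsilon>0$. There are bounded positive integers $c_0$ and $\ell$, and a nonzero polynomial $\Phi$ with the properties listed at the end of Theorem \ref{torus}, such that the following holds for every $S$. Let $\bu\in(K^*)^n$ satisfy $\Phi(\bu)\ne0$ and
\[
N^{(1)}_{0,S}(u_i)+N^{(1)}_{\infty,S}(u_i)\le h(u_i)/\ell\qquad(1\le i\le n).
\]
Put $\eta=\max_ih(u_i)$ and $\tau=\tilde h(G)+\max\{1,2\gen-2+|S|\}$. Then either $\eta\le c_0\tau$, or
\begin{enumerate}
\item[\rm(a)] $N_0(G(\bu))-N_0^{(1)}(G(\bu))\le\epsilon\eta$, and
\item[\rm(b)] $N^{(1)}_{0,S}(G(\bu))\ge d(1-\epsilon)h(1,u_1,\dots,u_n)$, provided that $\deg_{x_i}G=d$ for all $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $c$ and $\Phi$ from Theorem \ref{torus} for $\epsilon/(2n)$. Put $c_0=\lceil16(c+1)/\epsilon\rceil$ and $\ell=\lceil4n(c+1)/\epsilon\rceil$. Let $S'$ consist of $S$ and the zeros and poles of the $u_i$. Then $1+\gen+|S'|+\tilde h(G)\le4\tau+n\eta/\ell$. If $\eta>c_0\tau$, we obtain
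\[
E(G,\bu)+|S'|\le\frac\epsilon2\eta+(c+1)\Big(4\tau+\frac{n\eta}\ell\Big)\le\epsilon\eta.
\]
Since $G$ has a nonzero constant term, $\lambda_\p(G,\bu)\ge v_\p(G(\bu))$, and (a) follows. In (b), the monomials $1,x_1^d,\dots,x_n^d$ all occur in $G$, so $\lambda_\p(G,\bu)=v_\p(G(\bu))+d\max_iv_\p^\infty(u_i)$. Hence
\[
d\,h(1,u_1,\dots,u_n)=\sum_\p\lambda_\p(G,\bu)\le E(G,\bu)+|S'|+N^{(1)}_{0,S}(G(\bu)).
\]
As $\eta\le h(1,u_1,\dots,u_n)$, this gives (b).
\end{proof}

\section{Proof of Theorem \ref{toric}}\label{sec:toric}

For a hypersurface $[G=0]$ of $\mathbb P^n$ missing the coordinate points, the last proof shows that $\lambda_\p(G,\bu)$ is the usual Weil function. The same is true on any $X$, and this leads to the following statement.

\begin{proposition}\label{excess}
Let $X$, $D$, $A$ and $\epsilon$ be as in Theorem \ref{toric}. There are a positive integer $\ell$ and a proper closed subset $Z\supset\Supp(D)$ of $X$ such that, whenever $\mathcal R$ is $\ell$-full along $D_0$,
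\[
E_D(P)\le\epsilon h_A(P)+O(1)\qquad\text{for all }P\in\mathcal R\setminus Z.
\]
\end{proposition}

\begin{proof}
Let $G\in K[\bx]$ be an equation of $D\cap\Gm^n$ without repeated factors, and write $\bu$ for the coordinates of a point $P\in\Gm^n(K)$. For $\bi\in I_G$, put $B_\bi=D+\dv(\bx^\bi/G)$.

The variety $X$ is covered by charts $X_\sigma\cong\mathbb A^n$ whose coordinates are Laurent monomials in $\bx$, and in which $D_0$ is the union of the coordinate hyperplanes \cite[Chapter 3]{CLS}. On $X_\sigma$, the divisor $D$ is defined by a polynomial $f_\sigma$. By general position, $f_\sigma$ has a nonzero constant term. The quotient $G/f_\sigma$ is a unit on $\Gm^n$, so after scaling we have $f_\sigma=G/\bx^\bj$ with $\bj\in\mathbb Z^n$. The monomials of $f_\sigma$ are then the $\bx^{\bi-\bj}$ with $\bi\in I_G$. They are regular on $X_\sigma$, one of them is $1$, and they are local equations of the $B_\bi$. Thus the $B_\bi$ are effective and have no common point. By (W1) and (W2), $\lambda_{D,\p}(P)=\lambda_\p(G,\bu)$ up to an $M_K$-constant. Hence
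\[
E_D(P)=E(G,\bu)+O(1).
\]

Choose an integer $\mu\ge1$ such that all the divisors $\mu D_0\pm\dv(x_i)$ are effective. By (W1), $|v_\p(u_i)|\le\mu\lambda_{D_0,\p}(P)$ up to an $M_K$-constant. Let $S_P$ be the set of zeros and poles of the $u_i$. If $P\in\mathcal R$, it follows that $\lambda_{D_0,\p}(P)\ge\ell$ for all $\p\in S_P$ outside a finite set independent of $P$. Summing over $\p$, we get
\[
h(\bu)\le n\mu\,h_{D_0}(P)+O(1),\qquad|S_P|\le\frac1\ell h_{D_0}(P)+O(1).
\]

By \eqref{big}, $h_{D_0}\le\kappa h_A+O(1)$ outside a proper closed subset $Z_0$. Take $c$ and $\Phi$ from Theorem \ref{torus} for $G$ and $\epsilon/(2\kappa n\mu)$, and choose $\ell\ge2\kappa c/\epsilon$. Let $Z$ be the union of $Z_0$, $\Supp(D)$ and the closure of $[\Phi=0]\cap\Gm^n$. For $P\in\mathcal R\setminus Z$, inequality \eqref{main} with $S=S_P$ gives
\[
E_D(P)\le\Big(\frac\epsilon{2\kappa}+\frac c\ell\Big)h_{D_0}(P)+O(1)\le\epsilon h_A(P)+O(1).\qedhere
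\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
Take $\ell$ and $Z$ from Proposition \ref{excess} for $\epsilon/2$. The set $\mathcal R$ is $\ell$-full along $D_0$. So each $P\in\mathcal R\setminus Z$ satisfies either $h_A(P)\le O(1)$ or $E_D(P)<\epsilon h_A(P)$. Since $z-\min\{1,z\}=(z-1)^+$, we have
\[
N_{D,S}-N^{(1)}_{D,S}\le E_D\qquad\text{and}\qquad h_D-N^{(1)}_{D,S}\le E_D+|S|.
\]
These give (a) and (b).
\end{proof}

\section{Proof of Theorem \ref{orbifold} and Theorem \ref{cover}}\label{sec:app}

In both proofs we take ${\mathbf K}_X=-D_0$ (see \cite[Theorem 8.2.3]{CLS}).

\begin{proof}[Proof of Theorem \ref{orbifold}]
We have ${\mathbf K}_X+\Delta\le A$, so there is nothing to prove unless $A$ is big. Take $\ell$ and $Z$ from Proposition \ref{excess} with $D=A$ and $\epsilon=1/3$. The set $\mathcal R$ is $\ell$-full along $D_0$ and $2$-full along $A$. Since $z\le2(z-1)^+$ when $z=0$ or $z\ge2$, we obtain, for $P\in\mathcal R\setminus Z$,
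\[
h_A(P)\le2E_A(P)+O(1)\le\tfrac23h_A(P)+O(1).
\]
Hence $h_A(P)\le O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
The full ramification divisor is $R+H-H_{\rm red}$, so we may take ${\mathbf K}_Y=R-H_{\rm red}$. Then ${\mathbf K}_Y+\Delta\le R$, and we may assume that $R$ is big.

Let $D$ be the reduced divisor $\pi(R)$. A component of $R$ with ramification index $e$ has coefficient $e-1$ in $R$ and $e$ in $\pi^*D$. Thus $\pi^*D\ge R+R_{\rm red}$. For $\p$ outside a fixed finite set, $\lambda_{R,\p}(P)>0$ implies $\lambda_{R_{\rm red},\p}(P)\ge1$. It follows that $\lambda_{R,\p}(P)\le(\lambda_{D,\p}(\pi(P))-1)^+$ up to an $M_K$-constant. Hence
\[
h_R(P)\le E_D(\pi(P))+O(1)\qquad\text{if }\pi(P)\notin\Supp(D).
\]

Fix an ample divisor $A$ on $X$. By \eqref{big}, $h_A(\pi(P))\le\kappa h_R(P)+O(1)$ outside a proper closed subset $Z_1\subset Y$. Take $\ell$ and $Z_2\subset X$ from Proposition \ref{excess} with $\epsilon=1/(2\kappa)$, and put $Z=Z_1\cup\pi^{-1}(Z_2)$. Since $\mathcal R$ is $\ell$-full along $H=\pi^*D_0$, its image is $\ell$-full along $D_0$. For $P\in\mathcal R\setminus Z$ we conclude that $h_R(P)\le\frac12h_R(P)+O(1)$, and so $h_R(P)\le O(1)$.
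\end{proof}

\end{document}
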